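\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\newcommand*{\bydef}{\overset{\rm def}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Periodic waves of the Euler--Poisson system]{Classification of periodic traveling waves and uniqueness of the highest wave for the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the continuous periodic traveling waves of the one-dimensional Euler--Poisson system for ions with Boltzmann electrons. A wave oscillating around a given equilibrium is determined by its period and the minimum of its potential. It follows that, for every period, the branch issued from the equilibrium is a graph over this minimum and converges to a singular wave. This removes the exceptional periods, the analyticity and growth assumptions on the pressure, and the passage to a subsequence from the theorems of Guelmame, Hmidi, Houamed and Rousset.

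For a class of pressures containing all polytropic laws and the cold plasma, the branch contains every wave of the given period, and the highest wave is unique. An explicit analytic pressure, for which three corner waves share the same period, shows that uniqueness fails in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In weakly dispersive media, a family of periodic waves often ends at a wave of greatest height, whose crest is singular. Global bifurcation theory is an effective way to detect such a wave. It usually does not tell whether the family has a single limit, whether it contains all the waves, or whether the highest wave is unique.

We answer these questions for the Euler--Poisson system
\begin{equation}\label{EP}\tag{EP}
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t u+\tfrac12\partial_x(u^2)+\partial_x\big(p(\rho)\big)=-\partial_x\phi,\\
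-\partial_x^2\phi+\e^\phi=\rho,
\end{cases}
\end{equation}
posed on $\T=\R/L\mathbb Z$. The unknowns are the ion density $\rho$, the ion velocity $u$ and the electric potential $\phi$. The function $p$ is related to the pressure $P$ by $P'(\rho)=\rho p'(\rho)$. Our starting point is the work of Guelmame, Hmidi, Houamed and Rousset \cite{GHHR}, who constructed a global branch of smooth periodic waves of \eqref{EP}, together with a limiting wave that has a corner at each crest.

\subsection{Reformulation of the problem}

By Galilean invariance and reflection, it suffices to study stationary solutions with positive flux $\rho u=c$. As in \cite{GHHR}, we take the Bernoulli constant of the equilibrium $(\rho,u,\phi)=(1,c,0)$. The system becomes
\begin{equation}\label{main}
\mathcal G_c(\rho)+\phi=0,\qquad -\phi_{xx}+\e^\phi=\rho,
\end{equation}
where
\[
\mathcal G_c(\xi)\bydef\tfrac{c^2}{2}\big(\xi^{-2}-1\big)+p(\xi)-p(1).
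\]
Throughout, a \emph{wave} is a pair $(c,\rho)$, with $c>0$, such that:
\begin{itemize}
\item $\rho:\R\to(0,\infty]$ is continuous, locally integrable, periodic, non-constant, and takes the value $1$;
\item for some periodic $\phi\in C^1(\R)$, the first equation of \eqref{main} holds wherever $\rho$ is finite, and the second holds in the sense of distributions.
\end{itemize}
No symmetry or monotonicity is assumed. The value $\infty$ is allowed in order to include the cold plasma, and it never occurs for the pressures of \cite{GHHR}. The \emph{depth} of a wave is
\[
s\bydef-\min\phi .
\]

Asking that $\rho$ take the value $1$ fixes the equilibrium around which the wave oscillates, and is only a normalization. Indeed, any stationary solution with continuous periodic density has a point where $\phi_{xx}=0$, that is, where $\rho$ and $\e^\phi$ have a common value $\bar\rho$. Replacing $(\rho,\phi,x,p)$ by $(\rho/\bar\rho,\ \phi-\log\bar\rho,\ \sqrt{\bar\rho}\,x,\ p(\bar\rho\,\cdot))$ gives a solution of \eqref{main} which takes the value $1$.

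\subsection{Choice of the pressure}

The pressure enters our analysis through the function
\[
k(\xi)\bydef\xi^3p'(\xi)=\xi^2P'(\xi).
\]
Our standing assumption is
\begin{equation}\label{P}\tag{P}
p\in C^2((0,\infty)),\quad\text{and $k$ is either positive and strictly increasing, or $k\equiv0$.}
\end{equation}
For comparison, it is assumed in \cite{GHHR} that
\begin{equation}\label{old}
\begin{gathered}
p\text{ is analytic},\qquad k>0,\qquad k'>0,\qquad k(0^+)=0,\\
\lim_{\xi\to\infty}\frac{\xi^4p'(\xi)-2\xi(p(\xi)-p(1))-2\xi\log\xi}{1+\max_{[1,\xi]}p'}=\infty .
\end{gathered}
\end{equation}
These conditions imply \eqref{P}, and they force $k$ to be unbounded. The sonic density is
\[
a^*(c)\bydef\sup\{\xi>0:\ k(\xi)<c^2\}\in[0,\infty],\qquad\text{with }\sup\varnothing=0 .
\]
We shall see that every wave satisfies $\rho\leqslant a^*(c)$. We call it \emph{regular} if $\max\rho<a^*(c)$ and \emph{singular} if $\max\rho=a^*(c)$. On the set $\{\rho<a^*(c)\}$ a wave is of class $C^2$, and it is smooth or analytic there if $p$ is.

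For the uniqueness of the highest wave we will use the further condition
\begin{equation}\label{C}\tag{C}
k(\xi)-k(1)\leqslant(\xi-1)k'(\xi)\qquad\text{for all }\xi>1 .
\end{equation}

\begin{remark}[Examples]
Condition \eqref{C} holds whenever $k$ is convex on $[1,\infty)$. Hence \eqref{P} and \eqref{C} hold for $P=\kappa\rho^\gamma$ and $P=\kappa\log\rho$ with any $\kappa,\gamma>0$, which are the examples listed in \cite{GHHR}. They also hold for the cold plasma $P=0$, which \eqref{old} excludes.
\end{remark}

\subsection{Main results}

Theorems 1.1 and 1.2 of \cite{GHHR} assume \eqref{old} and require $L$ to avoid a set $\mathcal N$ of at most eight periods. They provide a continuous curve of smooth waves, locally analytic after reparameterization, along which a subsequence converges to a corner wave. It is conjectured there that $\mathcal N$ is empty.

Our first theorem describes all the waves.

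\begin{theorem}[Classification]\label{thm:class}
Assume \eqref{P}. There exist $s_\sharp\in(0,\infty)$ and a continuous function $L_*:(0,s_\sharp)\to(0,\infty)$, with $L_*(0^+)=0$ and $L_*(s_\sharp^-)=\infty$, such that the following holds. A wave of depth $s$ and minimal period $L$ exists if and only if
\[
0<s<s_\sharp\qquad\text{and}\qquad L\geqslant L_*(s).
\]
It is then unique up to translation. It is regular if $L>L_*(s)$ and singular if $L=L_*(s)$. Its speed satisfies $p'(1)<c^2<p'(1)+1$ and, for fixed $s$, increases strictly with $L$. After a translation, $\rho$ is even and strictly increasing on $[-L/2,0]$.
\end{theorem}

Given $L>0$, let $s_L$ be the smallest solution of $L_*(s)=L$. For $s\in(0,s_L]$, let $(c_s,\rho_s)$ be the wave of depth $s$ and minimal period $L$ with a crest at $x=0$, and let $\phi_s$ be its potential. We also set
\[
(c_0,\rho_0)\bydef\Big(\sqrt{p'(1)+\tfrac1{1+(2\pi/L)^2}},\ 1\Big).
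\]

\begin{theorem}[Global branch for every period]\label{thm:branch}
Assume \eqref{P} and let $L>0$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
\item Regularity: the map $s\mapsto(c_s,\rho_s)$ is of class $C^1$ from $[0,s_L)$ to $\R\times C(\T)$, and it is analytic if $p$ is. The waves are regular for $0<s<s_L$, and $\rho_s$ has a positive lower bound independent of $s$.
\item Convergence: the wave $(c_{s_L},\rho_{s_L})$ is singular. As $s\to s_L$, we have $c_s\to c_{s_L}$, $\max\rho_s\to a^*(c_{s_L})$, and $\phi_s\to\phi_{s_L}$ in $C^1(\T)$.
\item Corner: suppose that $a\bydef a^*(c_{s_L})$ is finite and that $k'(a)>0$, as is always the case under \eqref{old}. Then $(\rho_s)_{s\in[0,s_L]}$ is bounded in $W^{1,\infty}(\T)$, and $\rho_s\to\rho_{s_L}$ in $C^{0,\alpha}(\T)$ for all $\alpha<1$. Moreover, as $x\to0$,
\[
a-\rho_{s_L}(x)=\theta|x|+o(|x|),\qquad
\theta\bydef\sqrt{\frac{a-\e^{-\mathcal G_{c_{s_L}}(a)}}{\mathcal G_{c_{s_L}}''(a)}}>0 .
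\]
The remainder is $\mathcal O(x^2)$ if $p\in C^3$.
\item Cold plasma: if $k\equiv0$, then $\rho_{s_L}(x)\sim(2c_{s_L}^2/9)^{1/3}|x|^{-2/3}$ as $x\to0$.
\end{enumerate}
\end{theorem}

We say that \emph{uniqueness holds for the period $L$} if every wave of minimal period $L$ is a translate of $(c_s,\rho_s)$ for some $s\in(0,s_L]$. In that case there is exactly one singular wave of minimal period $L$, up to translation.

\begin{theorem}[Uniqueness and non-uniqueness of the highest wave]\label{thm:unique}
Assume \eqref{P}.
\begin{enumerate}[label=(\roman*)]
\item Under \eqref{C}, the function $L_*$ is strictly increasing and uniqueness holds for every period. Moreover, $s\mapsto\max\rho_s$ is strictly increasing on $[0,s_L]$. Thus a wave is determined by its minimal period and its maximal density, and the singular wave is the highest one.
\item If $k$ is unbounded and $k'>0$ on $[1,\infty)$, in particular under \eqref{old}, then uniqueness holds for all sufficiently small and all sufficiently large periods.
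\item For every sufficiently small $\delta>0$, the function
\[
p_\delta(\xi)\bydef\frac1{200}\Big(\xi-6\log\xi-\frac{12+\delta}{\xi}\Big)
\]
satisfies \eqref{old} and has the following property. For all $L$ in some non-empty open interval, there are at least three corner waves of minimal period $L$ with distinct speeds, and there are smooth waves of minimal period $L$ which do not lie on the branch.
\end{enumerate}
\end{theorem}

\begin{remark}[About the set $\mathcal N$]
By Theorem \ref{thm:branch}, no period needs to be excluded, which proves the conjecture of \cite{GHHR} as a statement about their main theorems. In their proof, however, $\mathcal N$ is the set of periods at which the second derivative of the speed vanishes at the bifurcation point. Proposition \ref{prop:direction} shows that this set is \emph{never} empty under \eqref{old}. The conjecture could therefore not be reached by checking that non-degeneracy condition.
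\end{remark}

Part (iii) shows that some assumption beyond \eqref{old} is needed for uniqueness at all periods. We do not claim that \eqref{C} is necessary.

\subsection{Challenges and connections with relevant works}

The approach of \cite{GHHR} treats \eqref{main} as a nonlocal equation for $\rho$ and applies analytic global bifurcation \cite{BT}, in the spirit of the work of Ehrnstr\"om and Wahl\'en on the Whitham equation \cite{EW}. We eliminate $\rho$ instead, and obtain a conservative equation $\phi_{xx}+F(\phi)=0$ in which the force $F$ depends on $c$.

This reduction is classical. It goes back to Sagdeev \cite{Sag}, and the phase plane of the isothermal model was studied by Cordier, Degond, Markowich and Schmeiser \cite{CDMS}. Bae, Moon and Woo \cite{BMW} determined the singularities of the peaked solitary waves of the isothermal and cold models. The asymptotic law in Theorem \ref{thm:branch}(iv) is the periodic counterpart of theirs, while the slope $\theta$ is the one computed in \cite{GHHR}. For the electronic Euler--Poisson system, Noble, Rodrigues and Sun \cite{NRS} observed that the periodic family ends at a peaked wave. For the reduced Ostrovsky equation, where the peaked periodic wave is explicit, its uniqueness was proved by Geyer and Pelinovsky \cite{GP}.

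The phase plane describes the waves of a given speed. To describe those of a given period, one must understand the level sets of the period as a function of two parameters. Criteria for monotonicity in the energy, such as those of \cite{Chi,CW}, cannot give a uniform answer here, since the derivative in the energy takes both signs already at small amplitude.

Our main observation is that the period always increases with the speed \emph{when the depth is held fixed}. We split each orbit at $\phi=0$. In the trough, the force weakens as $c$ grows, and a comparison of time maps in the manner of Opial \cite{Op} applies. In the crest, we use the usual parameterization of an orbit by its potential energy. The required sign then follows from an inequality linking the trough to the crest (Lemma \ref{lem:key}). Theorem \ref{thm:unique}(i) rests on a second monotonicity property, at fixed maximal density.

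\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the inequalities satisfied by the force and its potential. Section \ref{sec:waves} establishes the monotonicity of the period and Theorem \ref{thm:class}. Small amplitudes are treated in Section \ref{sec:local}. Theorems \ref{thm:branch} and \ref{thm:unique} are proved in Section \ref{sec:global}. Assumption \eqref{P} is in force throughout, and the proofs use no result of \cite{GHHR}.

\section{Preliminaries}\label{sec:prelim}

\subsection{On the profile equation}

We replace the speed by the parameter $\omega\bydef c^2-k(1)$ and set
\[
m(\xi)\bydef c^2-k(\xi),\qquad
\Phi(\xi)\bydef-\mathcal G_c(\xi)=\int_1^\xi\frac{m(r)}{r^3}\,\ud r .
\]
The function $m$ is non-increasing and $m(1)=\omega$. The function $\Phi$ increases strictly on $(0,a^*)$ and decreases strictly on $(a^*,\infty)$. We will also need
\[
g(\xi)\bydef\log\xi-\Phi(\xi)=\int_1^\xi\frac{r^2-m(r)}{r^3}\,\ud r,
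\]
and
\[
z(\xi)\bydef\int_1^\xi\frac{\ud r}{r^3}=\frac{1-\xi^{-2}}2,\qquad
w(\xi)\bydef\int_1^\xi z(r)\,\ud r=\frac{(\xi-1)^2}{2\xi}.
\]

Let $\omega>0$. Then $a^*\in(1,\infty]$ is a continuous non-decreasing function of $\omega$. Moreover, $\Phi$ is a homeomorphism from $(0,a^*]$ onto $(-\infty,\phi^*]$, where $\phi^*\bydef\Phi(a^*)\leqslant\omega/2$. We denote its inverse by $R$ and define
\[
F(\phi)\bydef R(\phi)-\e^\phi,\qquad V(\phi)\bydef\int_0^\phi F,\qquad E^*\bydef V(\phi^*).
\]
Wherever $\rho<a^*$, the system \eqref{main} is equivalent to $\rho=R(\phi)$ and
\begin{equation}\label{ode}
\phi_{xx}+F(\phi)=0 .
\end{equation}
On $\{\phi<\phi^*\}$, the function $F$ is of class $C^2$ in $(\omega,\phi)$, and it is analytic if $p$ is. We write $F_\omega$, $V_\omega$, $\Phi_\omega$ when the parameter matters.

In a formula involving functions of $\phi$, the symbols $m,g,z,w$ without argument stand for their values at $R(\phi)$, and primes on them denote derivatives in $\phi$. Since $k'\geqslant0$ and $\partial_\omega\Phi=z$, we have
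\begin{gather}
F=\e^\phi(\e^g-1),\qquad R'=\frac{R^3}m,\qquad R''\geqslant\frac{3(R')^2}R,\qquad z'=\frac1m,\qquad w'=zR',\label{id1}\\
\partial_\omega F=-zR',\qquad \partial_\omega V=-w .\label{id2}
\end{gather}
With $m_+=\max(m,0)$, we also have
\begin{equation}\label{Estar}
\phi^*=\int_1^\infty\frac{m_+(r)}{r^3}\,\ud r,\qquad
E^*=\int_1^\infty\frac{m_+(r)}{r^2}\,\ud r+1-\e^{\phi^*}\leqslant\omega .
\end{equation}
Hence $\phi^*$ and $E^*$ are $C^1$ functions of $\omega$. Denoting total derivatives in $\omega$ by a dot, we find
\begin{equation}\label{dots}
\dot\phi^*=z(a^*),\qquad\text{and}\qquad
\dot E^*=1-\frac1{a^*}-\e^{\phi^*}z(a^*)=(Fz-w)(\phi^*)\quad\text{if }a^*<\infty .
\end{equation}

\begin{lemma}[Shape of the force]\label{lem:force}
If $\omega\geqslant1$, then $F>0$ on $(-\infty,0)$. If $\omega\in(0,1)$, then $F'(0)=(1-\omega)/\omega$ and the following holds.
\begin{enumerate}[label=(\roman*)]
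\item There is $\hat s=\hat s(\omega)>0$ such that $F<0$ on $(-\hat s,0)$, $F>0$ on $(-\infty,-\hat s)\cup(0,\phi^*)$, and $F'(-\hat s)<0$. The function $\hat s$ is continuous, strictly decreasing, and tends to $0$ as $\omega\to1$.
\item We have $F''>0$ on $[0,\phi^*)$, and $\phi F'-F>0$ on $[-\hat s,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sign of $F$ is that of $g$. For fixed $\xi<1$, we have
\begin{equation}\label{glow}
g(\xi)\geqslant\int_\xi^1\frac{\omega-r^2}{r^3}\,\ud r,
\end{equation}
which is positive if $\omega\geqslant1$, and also if $\omega$ is close enough to $1$. This gives the first claim.

Let $\omega\in(0,1)$. The function $r^2-m(r)$ is strictly increasing, negative near $0$, and positive at $1$. Also $g(0^+)=\infty$ and $g(1)=0$. Thus $g$ has exactly one other zero $\hat\rho$, which lies in $(0,1)$, and its derivative is negative there. We take $\hat s=-\Phi(\hat\rho)=-\log\hat\rho$. By \eqref{id2}, $\partial_\omega F>0$ for $\phi<0$, so the implicit function theorem shows that $\hat s$ is $C^1$ and strictly decreasing. By \eqref{glow}, $\hat\rho\to1$ as $\omega\to1$. This proves (i).

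By \eqref{id1}, $F''\geqslant3(R')^2/R-\e^\phi$. On $[0,\phi^*)$ we have $R'\geqslant R\geqslant\e^\phi$, hence $F''>0$. At a point of $(-\hat s,0)$ where $F'\geqslant0$, we have $R'\geqslant\e^\phi>R$, and again $F''>0$.

Now let $\phi\in(-\hat s,0)$. If $F'(\phi)\leqslant0$, then $\phi F'-F\geqslant-F>0$. If $F'(\phi)>0$, the previous observation shows that $F'$ and $F''$ remain positive on $[\phi,0]$. Strict convexity then gives $0=F(0)>F(\phi)-\phi F'(\phi)$. The case $\phi=-\hat s$ follows from (i).
\end{proof}

\subsection{Two inequalities linking the trough to the crest}

For $\lambda\in\R$, we introduce
\[
B_\lambda\bydef Fz-w+\lambda V,\qquad
Q_\lambda\bydef Fw'-\tfrac\lambda2F^2+F'(\lambda V-w).
\]
The point of the next lemma is that the same constant $1-\omega$ appears in both parts.

\begin{lemma}\label{lem:key}
Let $\omega\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For $\phi<0$, we have $V<(1-\omega)w$.
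\item If $\lambda\geqslant1/(1-\omega)$, then $B_\lambda$ and $Q_\lambda$ are positive and strictly increasing on $(0,\phi^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $r^2-m(r)-(1-\omega)$ has the sign of $r-1$, we have
\begin{equation}\label{gz}
g(\xi)>(1-\omega)z(\xi)\qquad\text{for all }\xi\neq1 .
\end{equation}
Next, we claim that
\[
V(\Phi(\xi))=\int_1^\xi g(r)\,\ud r-\xi\big(\e^{-g(\xi)}-1+g(\xi)\big).
\]
Indeed, both sides vanish at $\xi=1$ and have derivative $(\xi-\e^{\Phi(\xi)})\Phi'(\xi)$. The last bracket is non-negative. For $\xi<1$, it follows from \eqref{gz} that
\[
V(\Phi(\xi))\leqslant-\int_\xi^1g(r)\,\ud r<-(1-\omega)\int_\xi^1z(r)\,\ud r=(1-\omega)w(\xi),
\]
which is (i).

On $(0,\phi^*)$, the inequality \eqref{gz} gives
\begin{equation}\label{Flow}
F\geqslant\e^\phi g>(1-\omega)\e^\phi z>0 .
\end{equation}
Using \eqref{id1} and $F'=R'-\e^\phi$, we compute, for any $\lambda$,
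\begin{equation}\label{Bprime}
B_\lambda'=\frac Fm+\lambda F-\e^\phi z .
\end{equation}
If $\lambda\geqslant1/(1-\omega)$, this is positive by \eqref{Flow}. As $B_\lambda(0)=0$, we get $B_\lambda>0$. Finally, $w''=R'/m+z(F''+\e^\phi)$, so that
\[
Q_\lambda'=Fw''+F''(\lambda V-w)=F\Big(\frac{R'}m+\e^\phi z\Big)+F''B_\lambda .
\]
This is positive by Lemma \ref{lem:force}(ii), and $Q_\lambda(0)=0$.
\end{proof}

Let $\hat E\bydef V(-\hat s)=\max_{\phi\leqslant0}V$ be the energy of the saddle point.

\begin{lemma}[Normalized energies]\label{lem:energies}
As functions of $\omega\in(0,1)$:
\begin{enumerate}[label=(\roman*)]
\item $\hat E/(1-\omega)$ is strictly decreasing and tends to $0$ as $\omega\to1$;
\item for fixed $r>1$, $V_\omega(\Phi_\omega(r))/(1-\omega)$ is increasing on $\{\omega:a^*>r\}$, and $E^*/(1-\omega)$ is non-decreasing.
\end{enumerate}
Moreover, if $\omega_1<\omega_2$ and $s_i\in(0,\hat s(\omega_i))$, then
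\begin{equation}\label{depth}
\frac{V_{\omega_1}(-s_1)}{1-\omega_1}\leqslant\frac{V_{\omega_2}(-s_2)}{1-\omega_2}\quad\Longrightarrow\quad s_1<s_2 .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\phi<0$ and $1<r<a^*$, \eqref{id2} and Lemma \ref{lem:key} give
\[
\frac{\ud}{\ud\omega}\frac{V_\omega(\phi)}{1-\omega}=\frac{V-(1-\omega)w}{(1-\omega)^2}<0,\qquad
\frac{\ud}{\ud\omega}\frac{V_\omega(\Phi_\omega(r))}{1-\omega}=\frac{B_{1/(1-\omega)}(\Phi_\omega(r))}{1-\omega}>0 .
\]
Taking the maximum over $\phi$ and the supremum over $r$ yields the monotonicity statements. The limit in (i) follows from $\hat E/(1-\omega)<w(\e^{-\hat s})$. Lastly, if $s_2\leqslant s_1$, then
\[
\frac{V_{\omega_2}(-s_2)}{1-\omega_2}<\frac{V_{\omega_1}(-s_2)}{1-\omega_1}\leqslant\frac{V_{\omega_1}(-s_1)}{1-\omega_1},
\]
which proves \eqref{depth}.
\end{proof}

\section{Properties of traveling waves}\label{sec:waves}

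\subsection{Parameterization by the speed and the depth}

Consider the set
\[
\mathcal D\bydef\big\{(\omega,s):\ 0<\omega<1,\ \ 0<s<\hat s(\omega),\ \ V_\omega(-s)\leqslant E^*(\omega)\big\}.
\]
For $(\omega,s)\in\mathcal D$, put $E=V(-s)$, and let $b\in(0,\phi^*]$ be defined by $V(b)=E$. The half-lengths of the trough and of the crest are
\begin{align}
T_-&\bydef\int_{-s}^0\frac{\ud\phi}{\sqrt{2(E-V)}}=\int_0^1\Big(2\int_t^1\frac{|F(-s\tau)|}s\,\ud\tau\Big)^{-1/2}\ud t,\label{Tminus}\\
T_+&\bydef\int_0^b\frac{\ud\phi}{\sqrt{2(E-V)}}=\int_0^1\Big(2\int_t^1\frac{F(b\tau)}b\,\ud\tau\Big)^{-1/2}\ud t,\label{Tplus}
\end{align}
and we set $T\bydef2(T_-+T_+)$. Note that $T_-$ makes sense for all $0<s<\hat s(\omega)$. A change of variables gives a second expression for $T_+$:
\begin{equation}\label{Tangle}
T_+=\int_0^{\pi/2}I\,\ud\sigma,\qquad I\bydef\frac{\sqrt{2V(\phi)}}{F(\phi)},\quad\text{where $\phi>0$ solves }V(\phi)=E\sin^2\sigma .
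\end{equation}
As $F$ is convex on $[0,\phi^*)$, we have $2V\leqslant\phi F$ and $F\geqslant F'(0)\phi$ there. Consequently,
\begin{equation}\label{Ibound}
0<I\leqslant\sqrt{\omega/(1-\omega)} .
\end{equation}

\begin{proposition}\label{prop:param}
The map $(c,\rho)\mapsto(\omega,s)$ is a bijection from the set of waves, modulo translations, onto $\mathcal D$. The wave associated with $(\omega,s)$ has minimal period $T$ and, after a translation, is even and strictly increasing on $[-T/2,0]$. It is regular if $E<E^*$ and singular if $E=E^*$.
\end{proposition}

\begin{proof}
Let $(c,\rho)$ be a wave. We proceed in three steps.

\smallskip\noindent\underline{\em Step 1: The bound $\rho\leqslant a^*$.}
Suppose that $U=\{\rho>a^*\}$ is not empty. If $U=\R$, then $a^*<1$, so $\phi$ has the sign of $1-\rho$ and $(\e^\phi-\rho)\phi\geqslant0$ almost everywhere. Testing the Poisson equation against $\phi$ over a period shows that $\phi$, and hence $\rho$, is constant, which is excluded.

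Therefore $U$ has a bounded component $(x_1,x_2)$. At its endpoints $\phi$ attains the maximal value $\Phi(a^*)$. Thus $\phi_x(x_i)=0$ and $\phi_{xx}(x_i)\leqslant0$, the latter meaning that $\e^{\Phi(a^*)}\leqslant a^*$. But then $\phi_{xx}=\e^\phi-\rho<0$ almost everywhere in $(x_1,x_2)$, a contradiction.

\smallskip\noindent\underline{\em Step 2: The range of $(\omega,s)$.}
Since $\rho$ takes the value $1$, we have $a^*\geqslant1$, that is, $\omega\geqslant0$. Suppose that $\omega=0$. Then $\rho\leqslant1$ and $\phi\leqslant0$. As $g(\xi)<0$ for $\xi$ slightly less than $1$, the function $\phi$ is convex near each point where it attains its maximum $0$. So $\{\phi=0\}$ is open and closed, which is impossible.

Hence $\omega>0$, and \eqref{ode} holds on $\{\phi<\phi^*\}$. At a minimum point of $\phi$ we get $F(-s)\leqslant0$, where $s\geqslant0$. Equality is ruled out by uniqueness for the Cauchy problem. Lemma \ref{lem:force} now gives $\omega<1$ and $0<s<\hat s$.

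\smallskip\noindent\underline{\em Step 3: The profile.}
Starting from a minimum point, $\phi$ increases according to $\phi_x^2=2(E-V(\phi))$. If $E>E^*$, it would reach $\phi^*$ with positive slope, contradicting $\phi\in C^1$ and $\phi\leqslant\phi^*$. Thus $(\omega,s)\in\mathcal D$, and $\phi$ reaches $b$ with zero slope after a distance $T_-+T_+$. Since $\phi$ is strictly concave where it is positive, it leaves this value at once. It does so with the same energy, because $\phi_x$ is continuous. It therefore returns to $-s$ along the mirror image of its ascent. This determines the wave up to translation.

Conversely, for $(\omega,s)\in\mathcal D$, this construction produces a periodic function $\phi\in C^1$ solving \eqref{ode} away from the crests. Near a crest, $\phi_x$ is continuous, monotone, and $C^1$ except possibly at one point, hence absolutely continuous. So $\rho=R(\phi)$ is locally integrable and defines a wave.
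\end{proof}

\begin{proposition}[The set of parameters]\label{prop:domain}
There is $\omega_\sharp\in(0,1)$ such that $E^*<\hat E$ if and only if $\omega<\omega_\sharp$. Set $s_\sharp\bydef\hat s(\omega_\sharp)$. For $\omega<\omega_\sharp$, let $s^*(\omega)\in(0,\hat s(\omega))$ solve $V(-s^*)=E^*$. Then $s^*$ is an increasing homeomorphism from $(0,\omega_\sharp)$ onto $(0,s_\sharp)$, and
\[
\mathcal D=\big\{(\omega,s):\ 0<s<s_\sharp,\ \ \omega_*(s)\leqslant\omega<\hat\omega(s)\big\},
\]
where $\omega_*$ and $\hat\omega$ are the inverse functions of $s^*$ and $\hat s$. The singular waves are those with $\omega=\omega_*(s)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:energies}, the continuous function $(E^*-\hat E)/(1-\omega)$ is strictly increasing, and it is positive near $\omega=1$. It is negative near $\omega=0$ because $E^*\leqslant\omega$. This defines $\omega_\sharp$.

The function $s^*$ is $C^1$ by the implicit function theorem, and strictly increasing by Lemma \ref{lem:energies}(ii) and \eqref{depth}. It tends to $s_\sharp$ as $\omega\to\omega_\sharp$, since $E^*=\hat E$ there. If $0<\varepsilon<\hat s(1/2)$ and $\omega$ is small, then $V_\omega(-\varepsilon)\geqslant V_{1/2}(-\varepsilon)>\omega\geqslant E^*$, so $s^*(\omega)<\varepsilon$. Thus $s^*(0^+)=0$.

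Finally, $\mathcal D$ is the union of $\{\omega<\omega_\sharp,\ 0<s\leqslant s^*(\omega)\}$ and $\{\omega\geqslant\omega_\sharp,\ 0<s<\hat s(\omega)\}$, which is the stated set.
\end{proof}

\subsection{Monotonicity of the period}

The following proposition is the core of the paper.

\begin{proposition}[Monotonicity at fixed depth]\label{prop:mono}
The function $T_-$ is of class $C^1$ and strictly increasing in each variable on $\{0<s<\hat s(\omega)\}$. The function $T$ is continuous on $\mathcal D$. In the interior of $\mathcal D$, it is of class $C^1$, analytic if $p$ is, and
\[
\partial_\omega T(\omega,s)>0 .
\]
\end{proposition}

\begin{proof}
Consider the solution of \eqref{ode} with data $(-s,0)$ at $x=0$. Then $T_-$ is the first positive zero of $\phi$ and, if $E<E^*$, $T/2$ is the first positive zero of $\phi_x$. Both zeros are simple, so the implicit function theorem gives the stated regularity. The continuity of $T_+$ on all of $\mathcal D$ follows from \eqref{Tangle}, \eqref{Ibound} and dominated convergence.

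At $\phi=-s\tau$, we have by \eqref{id2} and Lemma \ref{lem:force}(ii)
\begin{equation}\label{troughder}
\partial_\omega\frac{|F(-s\tau)|}s=\frac{zR'}s<0,\qquad
\partial_s\frac{|F(-s\tau)|}s=-\frac{\phi F'-F}{s^2}<0 .
\end{equation}
In view of \eqref{Tminus}, $T_-$ is strictly increasing in both variables.

We turn to $T_+$. Let $E\in(0,E^*]$ be any $C^1$ function of $\omega$, and put $\lambda=-\dot E/E$. Fix $\sigma\in(0,\pi/2)$. Differentiating $V_\omega(\phi)=E\sin^2\sigma$ gives $F\dot\phi=w-\lambda V$. Since $\partial_\omega F=-w'$, we obtain
\begin{equation}\label{Idot}
\frac{\dot I}I=-\frac\lambda2-\frac{F'\dot\phi-w'}F=\frac{Q_\lambda}{F^2}.
\end{equation}
Now keep $s$ fixed, so that $E=V_\omega(-s)$. By \eqref{id2} and Lemma \ref{lem:key}(i),
\[
\lambda=\frac{w(R(-s))}{V(-s)}>\frac1{1-\omega}.
\]
Lemma \ref{lem:key}(ii) then shows that $\dot I>0$. The difference quotients of $I$ are therefore positive, and Fatou's lemma yields $\partial_\omega T_+\geqslant\int_0^{\pi/2}\dot I\,\ud\sigma>0$. As $\partial_\omega T_-\geqslant0$, the proof is complete.
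\end{proof}

We denote the period of the singular waves by
\[
T^*(\omega)\bydef T(\omega,s^*(\omega)),\qquad L_*(s)\bydef T^*(\omega_*(s)).
\]

\begin{lemma}[Limits of the period]\label{lem:limits}
For $s\in(0,s_\sharp)$, we have $T(\omega,s)\to\infty$ as $\omega\to\hat\omega(s)$. Moreover, $T^*(0^+)=0$ and $T^*(\omega_\sharp^-)=\infty$.
\end{lemma}

\begin{proof}
For $s=\hat s$, the inner integral in \eqref{Tminus} is $\mathcal O((1-t)^2)$, so the outer one diverges. By Fatou's lemma, $T_-\to\infty$ whenever $(\omega,s)$ tends to a point of the graph of $\hat s$. This gives the two infinite limits.

Fix $\omega_1\in(0,1)$. By \eqref{Tminus}, $T_-(\omega_1,s)\to\frac\pi2\sqrt{\omega_1/(1-\omega_1)}$ as $s\to0$. For small $\omega$, we have $T_-(\omega,s^*(\omega))\leqslant T_-(\omega_1,s^*(\omega))$. Letting $\omega\to0$ and then $\omega_1\to0$ shows that $T_-(\omega,s^*(\omega))\to0$. Finally, $T_+\to0$ by \eqref{Ibound}.
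\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:class}$]
For $s\in(0,s_\sharp)$, Proposition \ref{prop:mono} and Lemma \ref{lem:limits} show that $T(\cdot,s)$ is an increasing bijection from $[\omega_*(s),\hat\omega(s))$ onto $[L_*(s),\infty)$. They also give the continuity and the limits of $L_*$. The theorem follows from Propositions \ref{prop:param} and \ref{prop:domain}.
\end{proof}

\section{Local structure of traveling waves}\label{sec:local}

Fix $L>0$ and write $\omega(s)\bydef c_s^2-k(1)$ for $s\in[0,s_L]$. In particular,
\[
\omega_0\bydef\omega(0)=\frac1{1+(2\pi/L)^2}.
\]

\subsection{Local bifurcation}

\begin{lemma}\label{lem:local}
Near $s=0$, the map $s\mapsto(c_s,\rho_s)\in\R\times C(\T)$ is of class $C^1$, and it is smooth or analytic if $p$ is.
\end{lemma}

\begin{proof}
Writing $\phi=s\psi$, the Cauchy problem at the trough becomes
\[
\psi_{xx}+\psi\int_0^1F_\omega'(ts\psi)\,\ud t=0,\qquad\psi(-L/2)=-1,\quad\psi_x(-L/2)=0 .
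\]
The nonlinearity is $C^1$ (respectively smooth, analytic) in $(\omega,s,\psi)$, including across $s=0$, where the equation is linear. So $\psi$ and $T$ extend with this regularity to a neighborhood of $(\omega_0,0)$, and
\begin{equation}\label{Tzero}
T(\omega,0)=2\pi\sqrt{\omega/(1-\omega)} .
\end{equation}
We have $T(\omega_0,0)=L$ and $\partial_\omega T(\omega_0,0)>0$. The implicit function theorem solves $T=L$ for $\omega$ near $s=0$. For $s>0$, this solution is $\omega(s)$ by the uniqueness in Theorem \ref{thm:class}. It remains to note that $\rho_s=R_{\omega(s)}(s\psi)$.
\end{proof}

\subsection{Direction of the bifurcation}

This subsection is not needed for the main theorems. It identifies the exceptional periods of \cite{GHHR}. We set
\[
A_2\bydef3\omega+k'(1),\qquad A_3\bydef12\omega+12p'(1)-p'''(1),
\]
and define a polynomial of degree six by
\[
\Delta(\omega)\bydef5\big(A_2-\omega^3\big)^2-3(1-\omega)\big(3A_2^2-\omega A_3-\omega^5\big).
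\]

\begin{proposition}\label{prop:direction}
If $p$ is smooth, then
\[
c_s^2=c_0^2-\frac{\Delta(\omega_0)}{24\,\omega_0^3(1-\omega_0)}\,s^2+\mathcal O(s^3).
\]
If moreover $k'(1)>0$, the coefficient of $s^2$ is positive for small $L$, negative for large $L$, and vanishes for at least one $L$.
\end{proposition}

\begin{proof}
The first three derivatives of $\Phi$ at $1$ are $\omega$, $-A_2$ and $A_3$. Hence the derivatives $F_j=F^{(j)}(0)$ are
\[
F_1=\frac{1-\omega}\omega,\qquad F_2=\frac{A_2}{\omega^3}-1,\qquad F_3=\frac{3A_2^2-\omega A_3}{\omega^5}-1,
\]
so that $5F_2^2-3F_1F_3=\omega^{-6}\Delta(\omega)$. The classical expansion of the period of an anharmonic oscillator \cite[\S28]{LL} reads
\[
T(\omega,s)=\frac{2\pi}{\sqrt{F_1}}\Big(1+\frac{5F_2^2-3F_1F_3}{48F_1^2}\,s^2+\mathcal O(s^3)\Big).
\]
By \eqref{Tzero}, $\partial_\omega\log T(\omega,0)=1/(2\omega(1-\omega))$. Solving $T=L$ gives the formula. Finally,
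\[
\Delta(0)=-4k'(1)^2<0<5\big(k'(1)+2\big)^2=\Delta(1),
\]
and $L\mapsto\omega_0$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$.
\end{proof}

\begin{remark}
The local curve of \cite{GHHR} is parameterized by $\varepsilon$, where $\rho=1+\varepsilon\cos(2\pi x/L)+\mathcal O(\varepsilon^2)$, and its speed is denoted by $\Psi(\varepsilon)$. Since $s=\omega_0\varepsilon+\mathcal O(\varepsilon^2)$ for $\varepsilon>0$, we have $\Psi''(0)=0$ exactly when $\Delta(\omega_0)=0$. For $p(\rho)=\rho^2$, we find $\Delta(0)=-256$ and $\Delta(1)=500$, whereas \cite{GHHR} states that $\Psi''(0)$ never vanishes for this law. The discrepancy comes from the proof of Proposition 4.2 there: in the evaluation of $\mathfrak L^{-1}$, the Fourier modes are multiplied by the eigenvalues of $\mathfrak L$ rather than by their reciprocals. The statement of that proposition is unaffected, as $\Delta$ has at most six roots.
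\end{remark}

\section{Global bifurcation}\label{sec:global}

\subsection{The global curve and its singular limit}

\begin{proof}[Proof of Theorem $\ref{thm:branch}$]
We split the proof into three steps.

\smallskip\noindent\underline{\em Step 1: The curve.}
Since $L_*(0^+)=0$, we have $L_*<L$ on $(0,s_L)$. So the waves are regular for $0<s<s_L$, and singular for $s=s_L$. By Proposition \ref{prop:mono} and the implicit function theorem, $\omega(s)$ is $C^1$ on $(0,s_L)$, and analytic if $p$ is. The same then holds for $\phi_s$, which solves \eqref{ode} with data $(-s,0)$ at $-L/2$, and for $\rho_s=R(\phi_s)$. Lemma \ref{lem:local} covers the endpoint $s=0$.

Let us check that $\omega(s)$ is continuous at $s_L$. On the one hand, $\omega(s)\geqslant\omega_*(s)$, and $\omega_*(s)\to\omega_*(s_L)=\omega(s_L)$. On the other hand, if $\omega(s_L)<\omega'<\hat\omega(s_L)$, then $T(\omega',s_L)>L$. For $s$ close to $s_L$, this gives $T(\omega',s)>L$, that is, $\omega(s)<\omega'$. Thus $c_s\to c_{s_L}$. In particular, $\min\rho_s=R_{\omega(s)}(-s)$ is continuous and positive on $[0,s_L]$. This proves (i).

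\smallskip\noindent\underline{\em Step 2: Convergence.}
Let $\varepsilon>0$ be so small that $\phi_{s_L}(-\varepsilon)>0$. By continuous dependence in \eqref{ode}, we have $\phi_s\to\phi_{s_L}$ in $C^1([-L/2,-\varepsilon])$, and $\rho_s\to\rho_{s_L}$ uniformly on that interval. For $s$ close to $s_L$, the even function $\phi_s$ is concave on $[-\varepsilon,\varepsilon]$, so $|\partial_x\phi_s|\leqslant\partial_x\phi_s(-\varepsilon)$ there. This bound converges to $\partial_x\phi_{s_L}(-\varepsilon)$, which tends to $0$ with $\varepsilon$. Hence $\phi_s\to\phi_{s_L}$ in $C^1(\T)$. Similarly, the inequalities $\rho_s(-\varepsilon)\leqslant\max\rho_s\leqslant a^*(c_s)$ give $\max\rho_s\to a^*(c_{s_L})$. This proves (ii).

\smallskip\noindent\underline{\em Step 3: The singularity.}
Assume that $a<\infty$ and $k'(a)>0$. For $s$ close to $s_L$, we have $a^*-\rho_s\lesssim k(a^*)-k(\rho_s)=m(\rho_s)$, uniformly in $s$ and $x$. Since $F\leqslant a^*$,
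\[
\tfrac12(\partial_x\phi_s)^2\leqslant E^*-V(\phi_s)\leqslant a^*(\phi^*-\phi_s)\leqslant a^*\rho_s^{-3}\,m(\rho_s)(a^*-\rho_s)\lesssim m(\rho_s)^2 .
\]
Therefore $\partial_x\rho_s=\rho_s^3\,\partial_x\phi_s/m(\rho_s)$ is uniformly bounded. The same bound is clear for $s$ away from $s_L$, where $m(\rho_s)$ is bounded below. Together with Step 2, it gives convergence in $C^{0,\alpha}(\T)$.

For the singular wave, we drop the index $s_L$ and write, for $x\neq0$ small,
\begin{equation}\label{slope}
\rho_x^2=\frac2{\Phi'(\rho)^2}\int_\rho^{a^*}\big(r-\e^{\Phi(r)}\big)\Phi'(r)\,\ud r .
\end{equation}
As $r\to a$, we have $\Phi'(r)=\mathcal G_c''(a)(a-r)(1+o(1))$, where $\mathcal G_c''(a)=a^{-3}k'(a)>0$. Also $a>\e^{\Phi(a)}$ by \eqref{gz}. Hence $|\rho_x|\to\theta>0$ as $x\to0$. If $p\in C^3$, all the relative errors are $\mathcal O(a-\rho)=\mathcal O(|x|)$. Integrating in $x$ proves (iii).

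If $k\equiv0$, then $a^*=\infty$ and $\Phi'(r)=c^2r^{-3}$. Now \eqref{slope} gives $\rho_x^2\sim2\rho^5/c^2$, that is, $|(\rho^{-3/2})_x|\to3/(\sqrt2\,c)$. This proves (iv).
\end{proof}

\begin{remark}
When the theorems of \cite{GHHR} apply, their curve is a continuous path of regular waves of minimal period $L$ issued from $(c_0,1)$. Along it, the depth is continuous and cannot equal $s_L$. By Theorem \ref{thm:class}, their curve lies on ours, and their limiting wave is $(c_{s_L},\rho_{s_L})$.
\end{remark}

\subsection{Singular waves: uniqueness}

By Theorem \ref{thm:class}, uniqueness holds for the period $L$ if and only if $L_*>L$ on $(s_L,s_\sharp)$. We are thus led to study the monotonicity of $T^*$.

\begin{proposition}[Monotonicity at fixed maximal density]\label{prop:crest}
Assume \eqref{C}. Let $J\subset(0,1)$ be an interval. On $J$, let $r$ be either a constant in $(1,a^*)$ or the function $a^*$, and suppose that $V_\omega(\Phi_\omega(r))<\hat E$. Then the period of the wave with parameter $\omega$ and maximal density $r$ is strictly increasing on $J$.
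\end{proposition}

\begin{proof}
By Lemma \ref{lem:energies}(ii) and \eqref{depth}, the depth of this wave increases strictly with $\omega$. So does $T_-$, by Proposition \ref{prop:mono}. To treat $T_+$, we introduce the average
\[
\bar k(\xi)\bydef\frac1{z(\xi)}\int_1^\xi\frac{k(t)}{t^3}\,\ud t\geqslant k(1),\qquad\xi>1 .
\]
It satisfies
\begin{equation}\label{kbar}
\Phi(\xi)=z(\xi)\big(c^2-\bar k(\xi)\big),\qquad
\bar k'(\xi)=\frac{2\big(k(\xi)-\bar k(\xi)\big)}{\xi(\xi^2-1)} .
\end{equation}
Let $b=\Phi_\omega(r)$. In both cases $\dot b=z(r)$, by \eqref{dots}. Fix $\tau\in(0,1)$ and put $\phi=b\tau$, $\xi=R(\phi)$. From \eqref{id2} and \eqref{kbar},
\begin{equation}\label{crestder}
\begin{aligned}
\frac{b^2}{z(r)}\,\frac{\ud}{\ud\omega}\frac{F_\omega(b\tau)}b
&=-\frac b{z(r)}\,zR'+\phi F'-F\\
&=\frac{\xi(\xi^2-1)}{2m(\xi)}\big(\bar k(r)-\bar k(\xi)\big)-(\xi-1)-\big(\phi\e^\phi-\e^\phi+1\big).
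\end{aligned}
\end{equation}
The last bracket is positive. Condition \eqref{C} implies
\begin{equation}\label{weakC}
k(t)-\bar k(t)\leqslant(t-1)k'(t)\qquad\text{for }1<t<r,
\end{equation}
which means that $\bar k'(t)\leqslant2k'(t)/(t(t+1))$. Integrating over $(\xi,r)$, where $k\leqslant c^2$, we get
\[
\bar k(r)-\bar k(\xi)\leqslant\frac{2m(\xi)}{\xi(\xi+1)} .
\]
Thus \eqref{crestder} is negative, and $T_+$ is increasing by \eqref{Tplus}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:unique}$(i)]
Taking $r=a^*$ and $J=(0,\omega_\sharp)$ shows that $T^*$, and hence $L_*$, is strictly increasing. This gives uniqueness for every period.

Suppose that two regular waves of minimal period $L$ have the same maximal density $r$, and parameters $\omega_1<\omega_2$. On $J=[\omega_1,\omega_2]$, we have $r<a^*$ because this holds at $\omega_1$. By Lemma \ref{lem:energies}, we also have $V_\omega(\Phi_\omega(r))<\hat E$ on $J$, because this holds at $\omega_2$. Proposition \ref{prop:crest} then contradicts the equality of the periods. So the two waves have the same speed and the same energy, and they coincide up to translation.

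The continuous map $s\mapsto\max\rho_s$ is therefore injective on $(0,s_L)$. Since it equals $1$ at $s=0$ and exceeds $1$ afterwards, it is strictly increasing on $[0,s_L]$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:unique}$(ii)]
The function $T^*$ is continuous and positive, with limits $0$ and $\infty$. It is thus enough to show that it is strictly increasing near $0$ and near $\omega_\sharp$.

Condition \eqref{C} entered the proof of Proposition \ref{prop:crest} only through \eqref{weakC}. As $t\to1$, we have $k(t)-\bar k(t)\sim\frac12k'(1)(t-1)$. So \eqref{weakC} holds with $r=a^*$ when $\omega$ is small, which settles the first case.

Now let $\omega$ be close to $\omega_\sharp$ and $r=a^*$. On the bounded range of densities involved, $\bar k'\lesssim1\lesssim k'$, so that $\bar k(a^*)-\bar k(\xi)\lesssim m(\xi)$. By \eqref{crestder} and \eqref{Flow},
\[
\frac{\ud}{\ud\omega}\frac{F(b\tau)}b\lesssim z(\xi)\lesssim\frac{F(b\tau)}b .
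\]
By \eqref{Tplus}, $\e^{C\omega}T_+$ is non-decreasing along the singular waves for some $C$. Since $T_+$ is bounded, so is $T_++C'\omega$ non-decreasing for some $C'$.

It remains to see that the derivative of $T_-(\omega,s^*(\omega))$ tends to $+\infty$. Differentiating $V(-s^*)=E^*$, and using \eqref{dots} and Lemma \ref{lem:key}, we find
\[
|F(-s^*)|\,\dot s^*=w(R(-s^*))+\dot E^*>\frac{E^*}{1-\omega}+\dot E^*=B_{1/(1-\omega)}(\phi^*).
\]
The right-hand side is positive and continuous on $(0,1)$, and $|F(-s^*)|<1$. Hence $\dot s^*\gtrsim1$. Next, \eqref{troughder} and Fatou's lemma give
\[
\partial_sT_-\geqslant\frac1{s^2}\int_0^1\Big(\int_t^1(\phi F'-F)(-s\tau)\,\ud\tau\Big)\Big(2\int_t^1\frac{|F(-s\tau)|}s\,\ud\tau\Big)^{-3/2}\ud t .
\]
At $(\omega_\sharp,s_\sharp)$, the integrand is comparable to $(1-t)^{-2}$ near $t=1$, by Lemma \ref{lem:force}. Applying Fatou's lemma again, $\partial_sT_-(\omega,s^*(\omega))\to\infty$ as $\omega\to\omega_\sharp$. Since $\partial_\omega T_-\geqslant0$, the proof is complete.
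\end{proof}

\subsection{Singular waves: a counterexample to uniqueness}

The example exploits the fact that $T^*$ decreases when the sonic density passes through a point where $k'$ is very small.

\begin{proof}[Proof of Theorem $\ref{thm:unique}$(iii)]
The function $p_\delta$ corresponds to
\[
k_\delta(\xi)=\tfrac1{200}\big((\xi-2)^3+8+\delta\xi\big).
\]
It satisfies \eqref{P} for $\delta\geqslant0$. For $\delta>0$ it satisfies \eqref{old}, since $k_\delta(0)=0$, $k_\delta'>0$, and $p_\delta'\to1/200$ at infinity. In the first two steps we take $\delta=0$ and work near $\omega_1\bydef1/200$. At this value, $m(\xi)=(2-\xi)^3/200$ and $a^*=2$.

\smallskip\noindent\underline{\em Step 1: We have $\omega_1<\omega_\sharp$.}
On $[1/4,1]$, we have $1/200\leqslant m\leqslant8/200$. Hence $\Phi\geqslant-\frac8{200}\cdot\frac{15}2=-0.3$ and $\e^\Phi\geqslant0.7$ there. In particular $\e^{\Phi(1/4)}>1/4$, so $\e^{\Phi(\xi)}\geqslant\xi$ on $[1/4,1]$ by Lemma \ref{lem:force}. It follows that
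\[
\hat E\geqslant\int_{1/4}^1\big(\e^{\Phi(\xi)}-\xi\big)\frac{m(\xi)}{\xi^3}\,\ud\xi
\geqslant\frac1{200}\int_{1/4}^1\frac{0.7-\xi}{\xi^3}\,\ud\xi=\frac{2.25}{200}>\omega_1\geqslant E^* .
\]

\smallskip\noindent\underline{\em Step 2: The derivative of $T^*$ at $\omega_1$ is $-\infty$.}
Since $T_-(\omega,s^*(\omega))$ is $C^1$, only $T_+$ matters. We apply \eqref{Idot} with $E=E^*$. The coefficient $\lambda=-\dot E^*/E^*$ is bounded near $\omega_1$, and $B_\lambda(\phi^*)=0$ by \eqref{dots}. The estimates below are uniform for $\omega$ near $\omega_1$.

Write $\xi=R(\phi)\in(1,a^*)$. By \eqref{Flow}, $F$ is comparable to $\xi-1$, while $w$, $V$ and $B_\lambda$ are $\mathcal O((\xi-1)^2)$. From the identity
\[
Q_\lambda=R'B_\lambda+\e^\phi(w-\lambda V)-\tfrac\lambda2F^2,
\]
we deduce that
\begin{equation}\label{Idot2}
\dot I=I\Big(\frac{R'B_\lambda}{F^2}+\mathcal O(1)\Big).
\end{equation}
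By \eqref{Bprime},
\[
\frac{\ud}{\ud\xi}B_\lambda(\Phi(\xi))=\xi^{-3}\big(F+m\,(\lambda F-\e^\phi z)\big).
\]
Near $(\omega,\xi)=(\omega_1,2)$, $m$ is small and $F$ is bounded below. So there is $\eta>0$ such that
\[
-B_\lambda\gtrsim a^*-\xi\qquad\text{for }2-\eta\leqslant\xi<a^* .
\]
For $\xi\leqslant2-\eta$, the factor $R'$ is bounded. Hence \eqref{Idot2} and \eqref{Ibound} show that $\dot I\leqslant C$ for all $\sigma\in(0,\pi/2)$ and all $\omega$ near $\omega_1$.

At $\omega=\omega_1$ and for $\xi\geqslant2-\eta$, we have in addition $I\gtrsim1$, $R'\gtrsim(2-\xi)^{-3}$, and
\[
E^*\cos^2\sigma=E^*-V=\int_\xi^2\big(r-\e^{\Phi(r)}\big)\frac{m(r)}{r^3}\,\ud r\gtrsim(2-\xi)^4 .
\]
Thus, for $\sigma$ close to $\pi/2$,
\[
-\dot I\gtrsim(2-\xi)^{-2}\gtrsim\frac1{\cos\sigma},
\]
so that $\int_0^{\pi/2}\dot I\,\ud\sigma=-\infty$ at $\omega_1$. The difference quotients of $I$ are bounded above by $C$, by the mean value theorem. Fatou's lemma therefore gives
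\[
\lim_{\omega\to\omega_1}\frac{T^*(\omega)-T^*(\omega_1)}{\omega-\omega_1}=-\infty .
\]

\smallskip\noindent\underline{\em Step 3: Conclusion.}
Choose $\omega_2\in(\omega_1,\omega_\sharp)$ such that $T^*(\omega_2)<T^*(\omega_1)$. For fixed $\omega$, the quantities $E^*$, $\hat E$, $s^*$, $T_-$ and $I$ depend continuously on $\delta\geqslant0$. The bound \eqref{Ibound} does not involve $\delta$, so the same is true of $T^*$. Hence the inequalities $\omega_2<\omega_\sharp$ and $T^*(\omega_2)<T^*(\omega_1)$ persist for small $\delta>0$.

Fix such a $\delta$, and let $T^*(\omega_2)<L<T^*(\omega_1)$. By Lemma \ref{lem:limits}, the equation $T^*=L$ has a solution in each of the intervals $(0,\omega_1)$, $(\omega_1,\omega_2)$ and $(\omega_2,\omega_\sharp)$. The three corresponding singular waves have corners, by \eqref{slope} and $k_\delta'>0$. Finally, the depth $s=s^*(\omega_2)$ satisfies $s>s^*(\omega_1)>s_L$ and $L_*(s)<L$. Theorem \ref{thm:class} provides a smooth wave of minimal period $L$ with this depth, and it does not lie on the branch.
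\end{proof}

\end{document}
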